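\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\db}{\frac{\delta b}{\delta m}}

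\begin{document}

\title[A short proof of the rate for mean field fluctuations]{A short proof of the convergence rate for fluctuations of mean field interacting diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\rho^N$ be the fluctuation process of $N$ mean field interacting diffusions on $\T^d$, and let $\rho$ solve the limiting linear SPDE. A theorem of Cecchin and Nikolaev bounds the weak error $|\E[\Phi(\rho^N_t)]-\E[\Phi(\rho_t)]|$ by a multiple of $N^{-1/2}$ plus the initial error, for every $\Phi$ with two bounded derivatives on $H^{-\lambda-2}(\T^d)$. We give a short proof. Both processes are projected onto finitely many Fourier modes and compared by the finite dimensional It\^o formula. The two resulting error terms are controlled by a single inequality for the Taylor remainder of a functional of an empirical measure. The argument needs no regularity in time, lowers the condition $\lambda>3d/2$ to $\lambda>d-1$, and also applies to the 2D viscous vortex model.
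\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix $\sigma>0$ and $T>0$. We consider $N$ particles on the torus $\T^d=\R^d/\Z^d$ which evolve according to
\begin{equation}\label{eq:particles}
 \dd X^i_t=b(t,X^i_t,\mu^N_t)\dd t+\sigma\dd B^i_t,\qquad \mu^N_t=\frac1N\sum_{i=1}^N\delta_{X^i_t},\qquad t\in[0,T],
\end{equation}
where $B^1,\dots,B^N$ are independent Brownian motions. For large $N$, the empirical measure $\mu^N_t$ is close to a solution of the Fokker--Planck equation
\begin{equation}\label{eq:FP}
 \partial_t\mu_t=\frac{\sigma^2}{2}\Delta\mu_t-\nabla\cdot\big(b(t,\cdot,\mu_t)\mu_t\big).
\end{equation}
The next order is described by the fluctuation process $\rho^N_t=\sqrt N(\mu^N_t-\mu_t)$. Its limit solves the linearization of \eqref{eq:FP}, forced by a space-time white noise $\xi$:
\begin{equation}\label{eq:SPDE}
 \partial_t\rho_t=\frac{\sigma^2}{2}\Delta\rho_t-\nabla\cdot\Big(b(t,\cdot,\mu_t)\rho_t+\mu_t\Big\langle\rho_t(v),\db(t,\cdot,\mu_t,v)\Big\rangle\Big)-\sigma\nabla\cdot(\sqrt{\mu_t}\,\xi).
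\end{equation}
The main theorem of Cecchin and Nikolaev \cite[Theorem~2.11]{CN} quantifies this convergence in the space $H=H^{-\lambda-2}(\T^d)$, $\lambda>3d/2$. It states that
\begin{equation}\label{eq:CN}
 \sup_{0\le t\le T}\big|\E[\Phi(\rho^N_t)]-\E[\Phi(\rho_t)]\big|\le C[\Phi]_{C^2(H)}\Big(\frac1{\sqrt N}+W_{1,H}\big(\P_{\rho^N_0},\P_{\rho_0}\big)\Big).
\end{equation}
The drift may depend nonlinearly on the measure, and the particles need not be exchangeable. The only form of chaos assumed is a bound on their relative entropy with respect to $\mu_t^{\otimes N}$. The purpose of this note is to give a short proof of \eqref{eq:CN} in the same generality.

\subsection{Related works on fluctuations}

Central limit theorems for \eqref{eq:particles} go back to \cite{TH}. The approach through negative Sobolev spaces was developed in \cite{FM}, and was combined with relative entropy bounds in \cite{WZZ} to treat singular kernels. These results come without a rate.

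The proof of \eqref{eq:CN} in \cite{CN} compares the generators of $\rho^N$ and $\rho$ on $H$, following a finite dimensional argument from \cite{Kol}. To make sense of the comparison, the SPDE is mollified, and the mollified solutions are shown to converge in probability by a compactness argument. One then studies the regularity of their semigroups in space and time, and identifies derivatives on $H$ with derivatives on the space of measures. We know of no other proof of \eqref{eq:CN}.

Among later works, the closest is \cite{HZZ}. It gives the rate $N^{-1/2}$ for twice differentiable functions of finitely many linear statistics, for kinetic particles with singular pair interactions and i.i.d.\ initial data. Quantitative fluctuations for Coulomb type pair interactions are obtained in \cite[Section~6]{WZ}. A Wasserstein bound for one linear statistic, uniform in time, is proved in \cite{BS} for smooth dissipative coefficients. These results concern different settings and do not contain \eqref{eq:CN}.

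\subsection{Our contribution}

Our proof has two ingredients.

The first is a static estimate, Proposition~\ref{prop:remainder}. Suppose that the flat derivative of a functional $F$ is Lipschitz in total variation, and that $N$ random points have relative entropy $h$ with respect to $\mu^{\otimes N}$. Then the error made by linearizing $F$ at $\mu$, evaluated at their empirical measure, has mean $O((1+h)/N)$. This one estimate bounds both the nonlinear part of the drift of $\rho^N$ and the difference between the covariances of the two noises.

For quadratic $F$, this is the estimate of Jabin and Wang \cite[Theorem~4]{JW} for bounded kernels. Their result concerns a fixed kernel. In \cite[Lemmas~5.9 and~5.11]{CN} it is applied to kernels which, for nonlinear $b$, depend on $\mu^N_t$ itself, so that an additional argument is needed. Proposition~\ref{prop:remainder} provides one. Its proof uses the martingale decomposition of Jourdain and Tse \cite{JT}, together with the moment method by which Lim, Lu and Nolen \cite{LLN} reproved the Jabin--Wang estimate. What we add is a difference quotient at scale $N^{-1/2}$, in the spirit of Landau's interpolation inequality, which avoids any use of a third derivative. Related second order concentration bounds, centered at the Hoeffding expansion rather than at the Taylor expansion, can be found in \cite{GS}.

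The second ingredient, Lemma~\ref{lem:comparison}, compares two It\^o processes in $\R^q$, with constants independent of $q$. It is the classical heat equation form of Lindeberg's method, and it is the part of the generator comparison of \cite{Kol,CN} that we retain. We apply it to the Fourier projections of $\rho^N$ and $\rho$ themselves, not to solutions of approximating equations. These projections converge strongly for trivial reasons, and the error they create in the equations vanishes by dominated convergence.

As a result we need no mollified SPDE, no compactness argument, no semigroup on $H$, and no It\^o formula on $H$ or on the space of measures. The proof of the estimate relies on the finite dimensional It\^o formula, the entropy inequality and one moment inequality for martingales. It uses no result of \cite{CN}.

\subsection{Organization of the paper}

Section~\ref{sec:setting} contains the assumptions and the main result, Theorem~\ref{thm:main}. The two ingredients are proved in Sections~\ref{sec:remainder} and~\ref{sec:comparison}, and are combined in Section~\ref{sec:proof}. Section~\ref{sec:applications} adapts the argument to singular kernels such as the Biot--Savart kernel.

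\section{Setting and Main Result}\label{sec:setting}

\subsection{Notation}

We fix $\lambda>d-1$ and set
\[
 H=H^{-\lambda-2}(\T^d),\qquad V=H^{-\lambda-1}(\T^d).
\]
Functions and distributions are real, $\langle f,\varphi\rangle$ is their duality pairing, and $D$ is the gradient on $\T^d$. The functions $\cos(2\pi k\cdot x)+\sin(2\pi k\cdot x)$, $k\in\Z^d$, form an orthonormal basis of $L^2(\T^d)$. With $\langle k\rangle=(1+|k|^2)^{1/2}$, define
\[
 g_k(x)=\langle k\rangle^{-\lambda-2}\big(\cos(2\pi k\cdot x)+\sin(2\pi k\cdot x)\big),\qquad f_k=\langle f,g_k\rangle .
\]
In these coordinates the usual Sobolev norms and the Laplacian are given by
\begin{equation}\label{eq:coordinates}
 \|f\|_H^2=\sum_kf_k^2,\qquad\|f\|_V^2=\sum_k\langle k\rangle^2f_k^2,\qquad(\Delta f)_k=-4\pi^2|k|^2f_k .
\end{equation}
Since $\lambda+1>d$, we have
\begin{equation}\label{eq:S}
 S:=\sum_{k\in\Z^d}\|Dg_k\|_\infty\le2\sqrt2\,\pi\sum_{k\in\Z^d}\langle k\rangle^{-\lambda-1}<\infty .
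\end{equation}
We write $|\eta|$ for the total variation norm of a finite signed measure, so that $|m-\tilde m|\le2$ for $m,\tilde m\in\cP(\T^d)$. Finite signed measures form a dense subspace of $V$, and $\|\eta\|_V\le C|\eta|$.

The class $C^2_\ell(H)$ consists of the functions $\Phi\in C^2(H)$ for which
\[
 [\Phi]_{C^2(H)}:=\|\nabla\Phi\|_\infty+\|\nabla^2\Phi\|_\infty<\infty,
\]
where the Hessian is measured in operator norm. The law of $X$ is $\P_X$, the $1$-Wasserstein distance on $H$ is $W_{1,H}$, and $\cH(\cdot|\cdot)$ is the relative entropy.

A \emph{flat derivative} of a Borel function $F$ on $\cP(\T^d)$ is a bounded Borel function $F'=\frac{\delta F}{\delta m}$ on $\cP(\T^d)\times\T^d$ such that, for all $m,\tilde m\in\cP(\T^d)$,
\begin{equation}\label{eq:flat}
 F(\tilde m)-F(m)=\int_0^1F'\big(m+\theta(\tilde m-m)\big)[\tilde m-m]\dd\theta,\qquad F'(m)[\eta]:=\int F'(m,v)\,\eta(\mathrm dv).
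\end{equation}
We write $F\in\cD(L)$ if $F$ is real valued and has a flat derivative satisfying
\[
 |F'(m,v)-F'(\tilde m,v)|\le L|m-\tilde m|\qquad\text{for all }m,\tilde m,v.
\]

\subsection{Assumptions}

The drift $b$ and its flat derivative are Borel in all their variables. For a finite signed measure $f$, we define the distribution $\cB_tf$ by
\begin{equation}\label{eq:B}
 \langle\cB_tf,\varphi\rangle=\int\Big(D\varphi(v)\cdot b(t,v,\mu_t)+\int D\varphi(x)\cdot\db(t,x,\mu_t,v)\,\mu_t(\mathrm dx)\Big)f(\mathrm dv).
\end{equation}
This is the first order part of the drift in \eqref{eq:SPDE}.

\begin{assumption}[Existence and stability]\label{ass:existence}\leavevmode
\begin{enumerate}
 \item $(X^1,\dots,X^N)$ is a weak solution of \eqref{eq:particles}.
 \item $(\mu_t)_{0\le t\le T}$ is a weakly continuous family of probability densities which solves \eqref{eq:FP} in the sense of distributions.
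 \item There is $\Lambda<\infty$ such that $\|\cB_tf\|_H\le\Lambda\|f\|_V$ for all $t$ and $f$.
 \item The initial condition $\rho_0$ is an $\cF_0$-measurable element of $L^2(\Omega;H)$.
\end{enumerate}
\end{assumption}

By (3), $\cB_t$ extends to a bounded operator from $V$ to $H$. We set $\cA_t=\frac{\sigma^2}2\Delta+\cB_t$.

\begin{assumption}[Drift]\label{ass:drift}
The function $b$ is bounded, and there is $L<\infty$ such that, for all $t,x,v,m,\tilde m$,
\[
 \Big|\db(t,x,m,v)\Big|\le L,\qquad\Big|\db(t,x,m,v)-\db(t,x,\tilde m,v)\Big|\le L|m-\tilde m| .
\]
\end{assumption}

The distance of the particle system from chaos is measured by
\[
 h_N:=\sup_{0\le t\le T}\cH\big(\P_{(X^1_t,\dots,X^N_t)}\,\big|\,\mu_t^{\otimes N}\big).
\]

\begin{remark}\label{rem:CN}
Assumptions~2.1--2.4 of \cite{CN} imply ours, together with $\sup_Nh_N<\infty$. Indeed, our Assumption~\ref{ass:existence} is contained in their Assumptions~2.1, 2.2 and~2.3(3). Their Assumption~2.4 bounds $h_N$ and the first two flat derivatives of $b$, and by \eqref{eq:flat} a bounded second derivative makes the first one Lipschitz. Their Assumption~2.3(1) bounds $b(t,\cdot,\mu_t)$, and then $b$ is bounded because $\db$ is. Bounds on the coefficients are understood pointwise, since the coefficients are integrated against atomic measures.
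\end{remark}

\subsection{Gaussian noise and solution to the SPDE}

Let $W_1,\dots,W_d$ be independent cylindrical Wiener processes on $L^2(\T^d)$ with respect to a filtration $(\cF_t)$. The noise in \eqref{eq:SPDE}, integrated in time, is the continuous martingale $\zeta$ given by
\[
 \langle\zeta_t,\varphi\rangle=\sigma\sum_{j=1}^d\int_0^t\big\langle\sqrt{\mu_s}\,\partial_j\varphi,\mathrm dW_j(s)\big\rangle_{L^2}.
\]
Its covariations are deterministic:
\begin{equation}\label{eq:bracket}
 \mathrm d\big[\langle\zeta,\varphi\rangle,\langle\zeta,\psi\rangle\big]_t=\sigma^2\langle\mu_t,D\varphi\cdot D\psi\rangle\dd t .
\end{equation}
The noise coefficient is Hilbert--Schmidt into $H$, because $\sum_k\langle\mu_t,|Dg_k|^2\rangle\le S^2$.

\begin{definition}\label{def:solution}
A solution of \eqref{eq:SPDE} is a continuous adapted $H$-valued process $\rho$ such that
\[
 \E\Big[\sup_{t\le T}\|\rho_t\|_H^2+\int_0^T\|\rho_t\|_V^2\dd t\Big]<\infty
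\]
and, for every $\varphi\in C^\infty(\T^d)$, almost surely,
\begin{equation}\label{eq:weak}
 \langle\rho_t,\varphi\rangle=\langle\rho_0,\varphi\rangle+\int_0^t\langle\cA_s\rho_s,\varphi\rangle\dd s+\langle\zeta_t,\varphi\rangle,\qquad t\in[0,T].
\end{equation}
\end{definition}

This is equation \eqref{eq:SPDE} in the sense of distributions, in the class where it is solved in \cite[Theorem~2.10]{CN}. Set $\gamma=2\pi^2\sigma^2+\Lambda^2/(4\pi^2\sigma^2)$. By \eqref{eq:coordinates} and Young's inequality, every $f\in V$ satisfies
\begin{equation}\label{eq:coercive}
 \sum_k(\cA_tf)_kf_k\le-2\pi^2\sigma^2\big(\|f\|_V^2-\|f\|_H^2\big)+\Lambda\|f\|_V\|f\|_H\le\gamma\|f\|_H^2-\pi^2\sigma^2\|f\|_V^2 .
\end{equation}

Well-posedness is then standard. Consider a Gelfand triple $V\subset H\subset V^*$, a measurable and uniformly bounded family of linear operators $V\to V^*$ which is coercive as in \eqref{eq:coercive}, an additive noise with bounded Hilbert--Schmidt coefficient, and an $\cF_0$-measurable initial condition in $L^2(\Omega;H)$. By \cite[Theorem~4.2.4]{LR}, the corresponding equation has a unique solution in the class of Definition~\ref{def:solution}. Here $V^*=H^{-\lambda-3}(\T^d)$. This fact only serves to define $\rho$: the proof below uses nothing about $\rho$ beyond Definition~\ref{def:solution}.

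\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $\lambda>d-1$ and let Assumptions~\ref{ass:existence} and~\ref{ass:drift} hold. Then, for every $N\ge1$ and $\Phi\in C^2_\ell(H)$,
\begin{equation}\label{eq:main}
 \sup_{0\le t\le T}\big|\E[\Phi(\rho^N_t)]-\E[\Phi(\rho_t)]\big|\le C[\Phi]_{C^2(H)}\Big(\frac{1+h_N}{\sqrt N}+W_{1,H}\big(\P_{\rho^N_0},\P_{\rho_0}\big)\Big),
\end{equation}
where $C$ depends only on $d,\lambda,T$ and on the data $\sigma,L,\Lambda$.
\end{theorem}

By Remark~\ref{rem:CN}, this contains \eqref{eq:CN}. The statement in \cite{CN} lists only $d,\lambda,T$ as parameters of the constant. There $\sigma$ and the bounds in the assumptions, including $\sup_Nh_N$, are treated as fixed, and they enter the proof as they do here. Explicit constants are given in \eqref{eq:explicit}.

\section{Taylor remainder along empirical measures}\label{sec:remainder}

Throughout this section $\mu\in\cP(\T^d)$ and $N\ge1$ are fixed. We prove the following estimate.

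\begin{proposition}\label{prop:remainder}
Let $F\in\cD(L)$ and let
\[
 R(m)=F(m)-F(\mu)-F'(\mu)[m-\mu].
\]
Let $(X^1,\dots,X^N)$ be a random vector whose law has relative entropy at most $h$ with respect to $\mu^{\otimes N}$, and let $\mu^N$ be its empirical measure. Then
\begin{equation}\label{eq:remainder}
 \E|R(\mu^N)|\le\frac{100L(1+h)}{N}.
\end{equation}
In particular, for every bounded Borel function $\psi$,
\begin{equation}\label{eq:linear}
 \E|\langle\mu^N-\mu,\psi\rangle|\le15\|\psi\|_\infty\sqrt{\frac{1+h}N}.
\end{equation}
\end{proposition}

We recall two known inequalities, writing $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. First, if $p\ge2$ and $d_1,\dots,d_n\in L^p(\Omega)$ are martingale differences, then by \cite[Theorem~2.1]{Rio}
\begin{equation}\label{eq:Rio}
 \Big\|\sum_{i=1}^nd_i\Big\|_p^2\le(p-1)\sum_{i=1}^n\|d_i\|_p^2 .
\end{equation}
Second, for probability measures $P,Q$ and a bounded measurable function $u$, the entropy inequality (see e.g.\ \cite[Lemma~1]{JW}) reads
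\begin{equation}\label{eq:entropy}
 \int u\dd P\le\cH(P|Q)+\log\int e^u\dd Q .
\end{equation}

Let $\xi_1,\dots,\xi_N$ be i.i.d.\ with law $\mu$. As in \cite{JT}, we pass from $\mu$ to their empirical measure one point at a time, through the probability measures
\[
 m_n=\frac1N\sum_{i=1}^n\delta_{\xi_i}+\frac{N-n}N\mu,\qquad0\le n\le N .
\]

\begin{lemma}\label{lem:telescope}
If $G\in\cD(\ell)$, $p\ge2$ and $0\le n\le N$, then
\[
 \|G(m_n)-G(\mu)\|_p\le\sqrt{\frac pN}\,\sup_{0\le i\le N,\ v\in\T^d}\big\|G'(m_i)[\delta_v-\mu]\big\|_p+\frac{2\ell}N .
\]
\end{lemma}

\begin{proof}
The increment $m_i-m_{i-1}=(\delta_{\xi_i}-\mu)/N$ has norm at most $2/N$. Hence \eqref{eq:flat} gives
\[
 \Big|G(m_i)-G(m_{i-1})-\frac{d_i}N\Big|\le\frac\ell2\Big(\frac2N\Big)^2,\qquad d_i:=G'(m_{i-1})[\delta_{\xi_i}-\mu].
\]
The point $\xi_i$ has law $\mu$ and is independent of $\xi_1,\dots,\xi_{i-1}$. Therefore the $d_i$ are martingale differences, and $\|d_i\|_p\le\sup_v\|G'(m_{i-1})[\delta_v-\mu]\|_p$. Sum over $i\le n$ and apply \eqref{eq:Rio}.
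\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:remainder}]
By scaling we may take $L=1$. Then $R\in\cD(1)$, with $R'(m,v)=F'(m,v)-F'(\mu,v)$, and both $R$ and $R'$ vanish at $\mu$. Let $p\ge2$.

\smallskip
\emph{Step 1: the derivative of $R$.} We would like to apply Lemma~\ref{lem:telescope} to $m\mapsto R'(m)[\delta_v-\mu]$, but this function is not smooth enough, so we replace it by a difference quotient. Fix $v\in\T^d$, let $\eps=N^{-1/2}$, and define
\[
 G(m)=\frac1\eps\Big(R\big((1-\eps)m+\eps\delta_v\big)-R\big((1-\eps)m+\eps\mu\big)\Big).
\]
By \eqref{eq:flat}, $G(m)$ is an average of $R'(\tilde m)[\delta_v-\mu]$ over measures $\tilde m$ with $|\tilde m-m|\le2\eps$. Thus
\begin{equation}\label{eq:quotient}
 \big|G(m)-R'(m)[\delta_v-\mu]\big|\le4\eps\quad\text{for all }m,\qquad\text{and in particular}\quad|G(\mu)|\le4\eps .
\end{equation}
Moreover, $G$ has the flat derivative
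\[
 G'(m,w)=\frac{1-\eps}\eps\Big(R'\big((1-\eps)m+\eps\delta_v,w\big)-R'\big((1-\eps)m+\eps\mu,w\big)\Big),
\]
so that $|G'|\le2$ and $G\in\cD(2/\eps)$. Lemma~\ref{lem:telescope} yields $\|G(m_i)-G(\mu)\|_p\le4\eps\sqrt p+4\eps$. Together with \eqref{eq:quotient}, this gives
\[
 \big\|R'(m_i)[\delta_v-\mu]\big\|_p\le4\eps\sqrt p+12\eps\le16\sqrt{\frac pN}\qquad\text{for all }i\text{ and }v .
\]

\emph{Step 2: the remainder itself.} We insert the last bound in Lemma~\ref{lem:telescope}, now applied to $R$, and find
\[
 \|R(m_N)\|_p\le\frac{16p+2}N\le\frac{17p}N .
\]
Since $e^{|x|}\le2\cosh x$, $p^p\le e^pp!$ and $17e/100<1/2$, it follows that
\[
 \E\exp\Big(\frac{N|R(m_N)|}{100}\Big)\le2\sum_{j\ge0}\Big(\frac{17e}{100}\Big)^{2j}\le\frac83<e .
\]
Now \eqref{eq:entropy}, with $Q=\mu^{\otimes N}$ and $P$ the law of $(X^1,\dots,X^N)$, gives \eqref{eq:remainder}.

Finally, $F(m)=\langle m-\mu,\psi\rangle^2$ belongs to $\cD(2\|\psi\|_\infty^2)$ and equals its own remainder. So \eqref{eq:linear} follows from \eqref{eq:remainder} and the Cauchy--Schwarz inequality.
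\end{proof}

\section{Comparison in finite dimension}\label{sec:comparison}

In this section $|\cdot|$ is the Euclidean norm of $\R^q$, and $W_{1,\R^q}$ is the associated Wasserstein distance. For a matrix $\Gamma$ we write $|\Gamma|_1=\sum_{k,l}|\Gamma_{kl}|$, so that $|\Tr(P\Gamma)|\le\|P\|\,|\Gamma|_1$, where $\|P\|$ is the operator norm.

\begin{lemma}\label{lem:comparison}
Let $\gamma\ge0$, and let $(A_s)_{0\le s\le t}$ be a bounded Borel family of deterministic matrices with $y\cdot A_sy\le\gamma|y|^2$ for all $y\in\R^q$. Let $Y$ and $\tilde Y$ be continuous semimartingales in $\R^q$, with integrable initial values, such that
\[
 \dd Y_s=(A_sY_s+r_s)\dd s+\dd M_s,\qquad\dd\tilde Y_s=(A_s\tilde Y_s+\tilde r_s)\dd s+\dd\tilde M_s .
\]
Assume that $r,\tilde r$ are integrable on $\Omega\times[0,t]$, and that $M,\tilde M$ are continuous martingales with covariation matrices $Q_s\dd s$ and $\tilde Q_s\dd s$. Assume also that $Q$ and $\tilde Q$ are bounded and that $\tilde Q$ is deterministic. Then, for every $\Psi\in C^2(\R^q)$ with bounded first and second derivatives,
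\begin{align*}
 \big|\E[\Psi(Y_t)]-\E[\Psi(\tilde Y_t)]\big|
 &\le e^{\gamma t}\|\nabla\Psi\|_\infty\Big(W_{1,\R^q}\big(\P_{Y_0},\P_{\tilde Y_0}\big)+\int_0^t\big(\E|r_s|+\E|\tilde r_s|\big)\dd s\Big)\\
 &\quad+\frac12e^{2\gamma t}\|\nabla^2\Psi\|_\infty\int_0^t\E|Q_s-\tilde Q_s|_1\dd s .
\end{align*}
\end{lemma}

\begin{proof}
Let $U$ be the absolutely continuous solution of $\dot U_s=-U_sA_s$ with $U_t=I$. Every solution of $\dot y=Ay$ satisfies $y_t=U_sy_s$, so Gronwall's lemma gives $\|U_s\|\le e^{\gamma t}$. Multiplication by $U$ removes the linear drift:
\[
 \dd(U_sY_s)=U_sr_s\dd s+U_s\dd M_s .
\]

For $z\in\R^q$ and a symmetric positive definite matrix $\Sigma$, let $w(z,\Sigma)$ be the integral of $\Psi$ against the Gaussian law with mean $z$ and covariance $\Sigma$. The function $w$ is smooth, with $|\nabla_zw|\le\|\nabla\Psi\|_\infty$ and $\|\nabla_z^2w\|\le\|\nabla^2\Psi\|_\infty$. Like the Gaussian density, it solves the heat equation: its derivative with respect to $\Sigma$ in a symmetric direction $\Gamma$ is $\frac12\Tr(\Gamma\,\nabla^2_zw)$. Fix $\eps>0$ and set
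\[
 \Sigma_s=\eps I+\int_s^tU_u\tilde Q_uU_u^{\top}\dd u .
\]
This path is deterministic, Lipschitz and positive definite. It\^o's formula for $w(U_sY_s,\Sigma_s)$ gives
\begin{equation}\label{eq:ito}
\begin{split}
 &\E[w(Y_t,\eps I)]-\E[w(U_0Y_0,\Sigma_0)]\\
 &\qquad=\E\int_0^t\Big(\nabla_zw\cdot U_sr_s+\frac12\Tr\big(U_s^\top\,\nabla_z^2w\,U_s\,(Q_s-\tilde Q_s)\big)\Big)\dd s ,
\end{split}
\end{equation}
where the derivatives are evaluated at $(U_sY_s,\Sigma_s)$. The stochastic integral has mean zero because $\nabla_zw$, $U$ and $Q$ are bounded.

The same identity holds for $\tilde Y$, with $\tilde r$ in place of $r$ and no trace term. We subtract the two identities. The initial terms differ by at most $e^{\gamma t}\|\nabla\Psi\|_\infty W_{1,\R^q}(\P_{Y_0},\P_{\tilde Y_0})$, because $y\mapsto w(U_0y,\Sigma_0)$ is Lipschitz with constant $e^{\gamma t}\|\nabla\Psi\|_\infty$. The integrals are estimated by the bounds on $U$ and on the derivatives of $w$. This proves the claim with $w(\cdot,\eps I)$ in place of $\Psi$ on the left hand side. Since $|w(\cdot,\eps I)-\Psi|\le\|\nabla\Psi\|_\infty\sqrt{q\eps}$, we conclude by letting $\eps\to0$.
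\end{proof}

\section{Proof of the main result}\label{sec:proof}

The interaction enters the equations for $\mu^N$ and $\mu$ only through the functionals
\begin{equation}\label{eq:F}
 F_{t,\varphi}(m)=\int D\varphi(x)\cdot b(t,x,m)\,m(\mathrm dx),\qquad\varphi\in C^\infty(\T^d).
\end{equation}
The next lemma is the only place where Assumption~\ref{ass:drift} is needed.

\begin{lemma}\label{lem:F}
We have $F_{t,\varphi}\in\cD(3L\|D\varphi\|_\infty)$, and $F_{t,\varphi}'(\mu_t)[f]=\langle\cB_tf,\varphi\rangle$ for every finite signed measure $f$.
\end{lemma}

\begin{proof}
Along any segment of $\cP(\T^d)$, the function $b(t,x,\cdot)$ is continuously differentiable, with a derivative bounded uniformly in $x$. The product rule along segments shows that $F_{t,\varphi}$ has the flat derivative
\[
 F_{t,\varphi}'(m,v)=D\varphi(v)\cdot b(t,v,m)+\int D\varphi(x)\cdot\db(t,x,m,v)\,m(\mathrm dx).
\]
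At $m=\mu_t$ this is the integrand in \eqref{eq:B}. The measure $m$ occurs three times on the right hand side. By Assumption~\ref{ass:drift}, replacing any one occurrence by $\tilde m$ changes the value by at most $L\|D\varphi\|_\infty|m-\tilde m|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $N$ with $h_N<\infty$, and fix $t\in[0,T]$.

\smallskip
\emph{Step 1: the equation for $\rho^N$.} Apply It\^o's formula to $\langle\mu^N_s,g_k\rangle=\frac1N\sum_ig_k(X^i_s)$, subtract \eqref{eq:FP} tested against $g_k$, and multiply by $\sqrt N$. This gives
\[
 \dd\langle\rho^N_s,g_k\rangle=\Big(\frac{\sigma^2}2\langle\rho^N_s,\Delta g_k\rangle+\sqrt N\big(F_{s,g_k}(\mu^N_s)-F_{s,g_k}(\mu_s)\big)\Big)\dd s+\dd M^k_s,
\]
where $M^k_s=\frac\sigma{\sqrt N}\sum_i\int_0^sDg_k(X^i_u)\cdot\mathrm dB^i_u$. Let $R_{s,k}$ be the Taylor remainder of $F_{s,g_k}$ at $\mu_s$, as in Proposition~\ref{prop:remainder}. By Lemma~\ref{lem:F},
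\begin{equation}\label{eq:rhoN}
 \dd\langle\rho^N_s,g_k\rangle=\Big(\langle\cA_s\rho^N_s,g_k\rangle+\sqrt NR_{s,k}(\mu^N_s)\Big)\dd s+\dd M^k_s .
\end{equation}
The covariation densities of $(M^k)_k$ and, by \eqref{eq:bracket}, of $(\langle\zeta,g_k\rangle)_k$ are respectively
\[
 Q^{kl}_s=\sigma^2\langle\mu^N_s,Dg_k\cdot Dg_l\rangle,\qquad\tilde Q^{kl}_s=\sigma^2\langle\mu_s,Dg_k\cdot Dg_l\rangle .
\]
We apply \eqref{eq:remainder} to each $R_{s,k}$ and \eqref{eq:linear} to each $Dg_k\cdot Dg_l$, and we sum using \eqref{eq:S}. For every $s$ we obtain
\begin{equation}\label{eq:errors}
 \sum_k\E\big|\sqrt NR_{s,k}(\mu^N_s)\big|\le300LS\,\frac{1+h_N}{\sqrt N},\qquad\sum_{k,l}\E\big|Q^{kl}_s-\tilde Q^{kl}_s\big|\le15\sigma^2S^2\sqrt{\frac{1+h_N}N}.
\end{equation}

\emph{Step 2: projection.} Let $\Pi_n$ be the projection which keeps the coordinates $f_k$ with $|k|\le n$ and sets the others to zero. Through these coordinates we identify $\Pi_nH$ isometrically with a Euclidean space $\R^q$. Let $A_s$ be the restriction of $\Pi_n\cA_s$ to this space. It is bounded in $s$, and $y\cdot A_sy\le\gamma|y|^2$ by \eqref{eq:coercive}. Since the Laplacian commutes with $\Pi_n$,
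\[
 \Pi_n\cA_sf=A_s\Pi_nf+\Pi_n\cB_s(f-\Pi_nf),\qquad f\in V .
\]
Hence, by \eqref{eq:rhoN} and \eqref{eq:weak}, the processes $Y=\Pi_n\rho^N$ and $\tilde Y=\Pi_n\rho$ are of the form considered in Lemma~\ref{lem:comparison}, with
\[
 r_s=\big(\sqrt NR_{s,k}(\mu^N_s)\big)_{|k|\le n}+\Pi_n\cB_s(\rho^N_s-\Pi_n\rho^N_s),\qquad\tilde r_s=\Pi_n\cB_s(\rho_s-\Pi_n\rho_s).
\]
Their covariation matrices are the restrictions of $Q_s$ and $\tilde Q_s$ to $|k|,|l|\le n$. The two terms containing $\cB_s$ contribute to $\int_0^t(\E|r_s|+\E|\tilde r_s|)\dd s$ at most
\[
 \eps_n:=\Lambda\int_0^T\Big(\E\|\rho^N_s-\Pi_n\rho^N_s\|_V+\E\|\rho_s-\Pi_n\rho_s\|_V\Big)\dd s .
\]
For fixed $N$ the process $\rho^N$ is bounded in $V$, while $\rho\in L^2(\Omega\times[0,T];V)$. So $\eps_n\to0$ as $n\to\infty$, by dominated convergence.

\smallskip
\emph{Step 3: conclusion.} We apply Lemma~\ref{lem:comparison} to the restriction of $\Phi$ to $\Pi_nH$. Restriction does not increase the norms of the derivatives, and $\Pi_n$ does not increase the Wasserstein distance. Together with \eqref{eq:errors}, this gives
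\begin{equation}\label{eq:explicit}
\begin{split}
 \big|\E[\Phi(\Pi_n\rho^N_t)]-\E[\Phi(\Pi_n\rho_t)]\big|
 &\le e^{\gamma T}\|\nabla\Phi\|_\infty\Big(W_{1,H}\big(\P_{\rho^N_0},\P_{\rho_0}\big)+300LST\,\frac{1+h_N}{\sqrt N}+\eps_n\Big)\\
 &\quad+8e^{2\gamma T}\|\nabla^2\Phi\|_\infty\,\sigma^2S^2T\sqrt{\frac{1+h_N}N}.
\end{split}
\end{equation}
The function $\Phi$ is Lipschitz, and $\rho^N_t,\rho_t\in L^1(\Omega;H)$. Therefore the left hand side tends to $|\E[\Phi(\rho^N_t)]-\E[\Phi(\rho_t)]|$ as $n\to\infty$. Since $\eps_n\to0$ and the right hand side does not depend on $t$, we obtain \eqref{eq:main}.
\end{proof}

\section{Applications}\label{sec:applications}

Since the proof sees the drift only through the functionals \eqref{eq:F}, it extends to some unbounded pair interactions. We use the usual symmetrization of an odd kernel, as in \cite{JW,WZZ,CN}. Here $|x|$ is the distance from $x$ to $0$ on the torus.

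\begin{corollary}\label{cor:singular}
Let $d\ge2$, $\lambda>d$ and $b(t,x,m)=K*m(x)$, where $K$ is an odd Borel kernel with $|K(x)|\le\kappa/|x|$; in particular $K(0)=0$. Let parts \textup{(1)}, \textup{(2)} and \textup{(4)} of Assumption~\ref{ass:existence} hold, and suppose that $\sup_t\|\mu_t\|_{H^{\lambda+1}}<\infty$. Then \eqref{eq:main} holds, with $C$ depending only on $d,\lambda,T,\sigma,\kappa$ and this supremum.
\end{corollary}

\begin{proof}
Here $\cB_tf=-\nabla\cdot(f\,K*\mu_t+\mu_t\,K*f)$. Since $K\in L^1(\T^d)$, convolution with $K$ is bounded on every Sobolev space $H^s(\T^d)$. Since $H^{\lambda+1}(\T^d)$ is an algebra, its elements act by duality as bounded multipliers on $V$. This proves part (3) of Assumption~\ref{ass:existence}.

Because $K$ is odd, for empirical measures and for bounded densities such as $\mu_t$ the functional \eqref{eq:F} coincides with
\[
 F_\varphi(m)=\iint K_\varphi(x,y)\,m(\mathrm dx)\,m(\mathrm dy),\qquad K_\varphi(x,y)=\tfrac12K(x-y)\cdot\big(D\varphi(x)-D\varphi(y)\big).
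\]
The kernel $K_\varphi$ is symmetric and bounded by $\frac\kappa2\|D^2\varphi\|_\infty$. Thus $F_\varphi'(m,v)=2\int K_\varphi(v,y)\,m(\mathrm dy)$, and $F_\varphi\in\cD(\kappa\|D^2\varphi\|_\infty)$. Using oddness once more, we find $F_\varphi'(\mu_t)[f]=\langle\cB_tf,\varphi\rangle$. These facts replace Lemma~\ref{lem:F}. The proof of Theorem~\ref{thm:main} then applies with $3LS$ replaced by $\kappa\sum_k\|D^2g_k\|_\infty$, which is finite because $\lambda>d$.
\end{proof}

In dimension two, the corollary covers the Biot--Savart and the Coulomb kernels. For the vortex model with regular positive initial density and bounded initial relative entropy, $h_N$ is bounded by \cite[Theorem~1]{JW}, and we recover the rate $N^{-1/2}$ of \cite[Theorem~6.7]{CN}. For the repulsive Coulomb kernel, the bound $h_N=O(\log N)$ quoted in \cite[Section~6.2]{CN} gives the rate $N^{-1/2}\log N$ obtained there. The three dimensional Coulomb kernel, which \cite{CN} treats separately with a slower rate, is too singular for Corollary~\ref{cor:singular}.

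\end{document}
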